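\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{itemsep=0pt,topsep=3pt}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Which Preferences Prevail under Partner Choice?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Wang and Wu (2026) show that parochial efficient preferences are evolutionarily dominant in every game when agents choose their partners and types are private. We prove a converse. Among preferences defined on the two material payoffs and on whether the partner shares one's type, we find all that are dominant in every game. The continuous ones are exactly the parochial efficient preferences, up to an increasing transformation of joint payoff. Every preference outside our characterization is dominated in some game. For a fixed game, we give a necessary and sufficient condition for dominance that covers arbitrary utilities toward insiders and outsiders. It implies that a form of parochialism is necessary unless an agent can secure half of the efficient joint payoff on her own. Dominance can be checked in polynomial time when types are observable, and is coNP-hard to check when they are not.
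\end{abstract}

\newpage

\section{Introduction}

Preferences guide behavior, and behavior determines the material success on which selection acts. When people choose their partners, preferences also govern who meets whom. Which preferences does selection favor once both channels operate?

\citet{WW26} study this question by combining stable matching with correlated equilibrium. They call a type \emph{evolutionarily dominant} if it earns at least as much as any competitor, at any population share and in any stable outcome. Their central result (their Proposition 6) concerns \emph{parochial efficient} agents, who maximize joint material payoff with their own kind and get no utility from anyone else. Such agents are dominant in every game, even when types are private. This is a sufficient condition. It leaves open which other preferences prevail, and whether parochialism is needed at all.

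This paper answers these questions in the same model. We consider \emph{two-class} types, who have one arbitrary utility function for partners of their own type and another for all other partners. Every type that appears by name in \citet{WW26}, whether selfish, efficient, morally constrained selfish or parochial efficient, has this form.

We first fix the material game and give an exact test for dominance (Proposition \ref{p:test}). The test refers to a single match and involves neither the competing type nor the composition of the population. A type that passes it earns at least half of the efficient joint payoff against any number of competitors at once.

The test shows that parochialism is necessary (Proposition \ref{p:nec}). Suppose that no agent can secure half of the efficient joint payoff on her own, as in the prisoners' dilemma or the Battle of the Sexes. Then the best utility a dominant type can get from an outsider must be independent of what the outsider does, and strictly below what she gets from efficient play with her own kind. It follows that a type that ignores its partner's identity can be dominant only in games where the selfish type is dominant too (Proposition \ref{p:nonplastic}).

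Our main result concerns preferences that are carried from one game to another. Suppose that utility depends only on the two material payoffs and on whether the partner is an insider. Proposition \ref{p:main} lists all such preferences that are dominant in every game, without any regularity assumption, and shows that each of the others is dominated in some game. If utility toward insiders is continuous, the list consists of
\[
u_\theta(a,a',t)=c+g\big(\pi(a,a')+\pi(a',a)\big)\cdot\one_{\{t=\theta\}},
\]
with $g$ positive and strictly increasing. Taking $g$ linear gives the result of Wang and Wu. Any sensitivity to payoffs in dealings with outsiders, however slight and whether generous or spiteful, is fatal in some game.

In a fixed game the dominant types are more varied. Some of them match across labels and profit from doing so. We show that recognizing dominant types is coNP-hard (Proposition \ref{p:hard}), so no criterion that is checkable in polynomial time can replace our test unless $\mathrm{P}=\mathrm{NP}$.

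The work closest to ours is \citet{WW26}, from which we take the model and all solution concepts. Their negative results are a necessary condition under complete information, an analysis of selfish and efficient types, and a class of games in which the morally constrained selfish type is dominated under incomplete information (their Propositions 3--5). An earlier version, which studies preferences combining homophily with efficiency, already puts forward the view that parochialism is necessary when types are private \citep{WW25}. That idea is theirs. Our contribution is an exact characterization over all two-class types. We also use their symmetrization argument throughout, and two of our lemmas adapt their proofs, as indicated below.

\subsection{Related Literature}

The indirect evolutionary approach goes back to \citet{GY92}. \citet{DEY07} study it under random matching, and we borrow from them the device of an entrant who is indifferent among all outcomes. \citet{AW13} identify the preferences favored under an exogenous degree of assortativity, and \citet{N17} lets that degree evolve. Proposition \ref{p:main} is a uniqueness result for the case in which assortativity comes from partner choice. Utilities that depend on the partner's type are studied by \citet{HK09}. The advantage of cooperating selectively with one's own kind appears in \citet{F87} and \citet{R90}.

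On the computational side, a single nonconvex term is known to make linear programming NP-hard \citep{PV91,M96}; see \citet{BCLL26} for programs with a parameter in the constraint matrix. Our reduction embeds such a program in a preference type. It uses the fact that the Klee--Minty cube has a planar projection that displays all of its vertices \citep{GHOT13}.

\section{Population, Material Game, and Preference Types}

A unit mass of agents is matched in pairs to play a symmetric game with a finite action set $A$. Playing $a$ against $a'$ yields the \textbf{material payoff} $\pi(a,a')>0$. Let $m$ be the maximum of $\pi(a,a')+\pi(a',a)$, and let $\E$ be the set of pairs attaining it.

An \textbf{agreement} is a distribution $\alpha\in\Delta(A^2)$. It is \textbf{efficient} if $\alpha[\E]=1$. We write $\rho\alpha$ for the agreement with the roles reversed, call $\alpha$ \textbf{symmetric} if $\rho\alpha=\alpha$, and call $(\alpha+\rho\alpha)/2$ its \textbf{symmetrization}. For $M:A^2\to\mathbb R$, let $M(\alpha)$ be the expectation of $M$ under $\alpha$. We say that $\alpha$ is \textbf{$M$-obedient} if
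\[
\sum_{a'\in A}\alpha[a,a']\big(M(a,a')-M(\hat a,a')\big)\ge0\quad\text{for all }a,\hat a\in A .
\]
This condition concerns the first agent only, and it is linear in $\alpha$ and in $M$.

A type $\theta\in\Theta$ gets utility $u_\theta(a,a',t)$ from playing $a$ against a type-$t$ partner who plays $a'$.

\begin{definition}
Type $\theta$ is \textbf{two-class} if there are $U,V:A^2\to\mathbb R$ such that $u_\theta(\cdot,\cdot,\theta)=U$ and $u_\theta(\cdot,\cdot,t)=V$ for all $t\ne\theta$. It is \textbf{non-plastic} if in addition $U=V$, and \textbf{indifferent} if $U=V$ is constant.
\end{definition}

We assume that $\Theta$ contains a type for every pair $(U,V)$. It may contain arbitrary other types as well, and all of them count as competitors. Adding one constant to both $U$ and $V$ changes no behavior, so any competitor that we construct can be taken distinct from $\theta$. The parochial efficient type has $U(a,a')=\pi(a,a')+\pi(a',a)$ and $V=0$.

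\subsection{Stable Outcomes and Evolutionary Dominance}

We recall the definitions of \citet{WW26}, stated for a population $\nu\in\Delta(\Theta)$ with any finite support. An \textbf{outcome} consists of:
\begin{itemize}
\item a finite set $\Lambda$ of public labels with masses $p[\lambda]>0$, and distinct type distributions $q_\lambda$ such that $\sum_\lambda p[\lambda]q_\lambda=\nu$;
\item distributions $\mu_\lambda\in\Delta(\Lambda)$ of partners' labels, with $p[\lambda]\mu_\lambda[\lambda']=p[\lambda']\mu_{\lambda'}[\lambda]$;
\item distributions $\gamma_{\lambda,\lambda'}$ over agreements, where $\gamma_{\lambda',\lambda}$ is the image of $\gamma_{\lambda,\lambda'}$ under $\rho$.
\end{itemize}
A \textbf{position} of label $\lambda$ is a pair $(\bar\lambda,\alpha)$ with $\mu_\lambda[\bar\lambda]>0$ and $\alpha\in\supp(\gamma_{\lambda,\bar\lambda})$. A type-$t$ agent in this position faces the matrix $\sum_s q_{\bar\lambda}[s]u_t(\cdot,\cdot,s)$. Her \textbf{current utility} is its expectation under $\alpha$.

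Consider a type-$t$ agent with label $\lambda$ and a type-$t'$ agent with label $\lambda'$, where $q_\lambda[t]>0$ and $q_{\lambda'}[t']>0$. Each occupies some position, possibly the same one. A \textbf{deviation plan} for the second agent's label names a set $D\subseteq\supp(q_{\lambda'})$ of participating types, with $t'\in D$, and a response $d_s:A\to A$ for each $s\in D$, with $d_{t'}$ the identity. The plan confronts the first agent with the matrix
\[
M(a,a')=\sum_{s\in D}q_{\lambda'}[s\mid D]\,u_t(a,d_s(a'),s).
\]
The two agents \textbf{block} through $\hat\alpha$ if, for every such plan, $\hat\alpha$ is $M$-obedient and $M(\hat\alpha)$ strictly exceeds the first agent's current utility, and the corresponding conditions hold for the second agent with $\rho\hat\alpha$.

\begin{definition}
An outcome is \textbf{stable} if the agreement in every position is obedient for every type carrying the label, and no two agents block.
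\end{definition}

\textbf{Complete information} means that only outcomes whose labels reveal types are admitted. \textbf{Incomplete information} admits all outcomes. Stable outcomes exist in both cases \citep[Proposition 7]{WW26}. The average material payoff of type $t$ is
\[
G_t=\frac1{\nu[t]}\sum_{\lambda,\lambda'}p[\lambda]q_\lambda[t]\mu_\lambda[\lambda']\int\pi(\alpha)\,d\gamma_{\lambda,\lambda'}[\alpha].
\]
No pair earns more than $m$, so
\begin{equation}\label{e:agg}
\sum_t\nu[t]G_t\le m/2,
\end{equation}
with equality if all play is efficient.

\begin{definition}
Consider populations with shares $1-\varepsilon$ of $\theta$ and $\varepsilon$ of $\tau\neq\theta$. Type $\theta$ is \textbf{dominant} if $G_\theta\ge G_\tau$ for every $\tau$, every $\varepsilon\in(0,1)$ and every stable outcome. It is \textbf{dominated by $\tau$} if, for every $\varepsilon\in(0,1)$, all stable outcomes have $G_\theta\le G_\tau$ and at least one has $G_\theta<G_\tau$.
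\end{definition}

From now on, $\theta$ is a two-class type with utilities $(U,V)$ unless stated otherwise.

\section{Preference Evolution with Complete Information}

Let $w^*$ be the maximum of $U(\alpha)$ over symmetric $U$-obedient agreements. This set is compact, and it is nonempty because a finite symmetric game has a symmetric Nash equilibrium. We call the maximizers \textbf{self-optimal}, and we call $\theta$ \textbf{internally efficient} if all of them are efficient. Proposition 3 of \citet{WW26} shows that internal efficiency is necessary for dominance. One more condition makes it sufficient.

\begin{proposition}\label{p:ci}
With complete information, $\theta$ is dominant if and only if it is internally efficient and every $V$-obedient agreement $\alpha$ with $V(\alpha)\ge w^*$ satisfies $\pi(\alpha)\ge m/2$.
\end{proposition}

A type-$\theta$ agent can always obtain $w^*$ by rematching with her own kind. The second condition says that any arrangement with an outsider that she likes at least as much also pays her a fair share. Both conditions can be checked by linear programming.

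\section{Preference Evolution with Incomplete Information}

From here on, dominance refers to incomplete information. The \textbf{share} of a label is the probability that it assigns to $\theta$. Against a label of share $q$, a type-$\theta$ agent faces the matrix $W_q=qU+(1-q)V$.

\subsection{A Test for Evolutionary Dominance}

For $d:A\to A$, let $V^d(a,a')=V(a,d(a'))$. For $q\in(0,1]$, define
\[
\M_q=\{U\}\cup\{qU+(1-q)V^d:\ d\in A^A\}.
\]
Let $B_q(\alpha)=\min_{M\in\M_q}M(\alpha)$ if $\alpha$ is $M$-obedient for every $M\in\M_q$, and let $B_q(\alpha)=-\infty$ otherwise. This is the utility that a type-$\theta$ agent can count on when she proposes $\alpha$ to her own kind within a label of share $q$. Her \textbf{reservation utility} in such a label is
\[
w(q)=\max\{B_q(\alpha):\alpha\text{ symmetric}\},
\]
which may be $-\infty$. Note that $W_q\in\M_q$ and $w(1)=w^*$.

\begin{definition}\label{d:ten}
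A \textbf{match} is a triple $(q,q',\alpha)$, in which a label of share $q\in(0,1]$ plays $\alpha$ with a label of share $q'\in[0,1]$. Let $x=W_{q'}(\alpha)$ and $x'=W_q(\rho\alpha)$. The match is \textbf{tenable} if:
\begin{itemize}
\item[(i)] $\alpha$ is $W_{q'}$-obedient and $x\ge w(q)$;
\item[(ii)] when $q'>0$, $\rho\alpha$ is $W_q$-obedient and $x'\ge w(q')$;
\item[(iii)] when $q'>0$, no $\hat\alpha$ satisfies both $B_{q'}(\hat\alpha)>x$ and $B_q(\rho\hat\alpha)>x'$.
\end{itemize}
Its \textbf{surplus} is $S(q,q',\alpha)=q\big(\pi(\alpha)-m/2\big)+q'\big(\pi(\rho\alpha)-m/2\big)$.
\end{definition}

\begin{proposition}\label{p:test}
For any material game, the following are equivalent:
\begin{itemize}
\item[(i)] $\theta$ is dominant;
\item[(ii)] every tenable match has nonnegative surplus;
\item[(iii)] $G_\theta\ge m/2$ in every stable outcome of every population with finitely many types that includes $\theta$.
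\end{itemize}
\end{proposition}

The hardest competitor is an indifferent one, since it obeys every agreement and never helps to block. Any tenable match can therefore be placed in a stable outcome next to a large group of competitors who play efficiently among themselves. Conversely, every stable outcome is composed of tenable matches.

\begin{remark}\label{r:general}
For a type that distinguishes among outsiders, only $U$ and $V_\tau=u_\theta(\cdot,\cdot,\tau)$ matter against a given $\tau$. The same proof shows that $\theta$ is dominant if every pair $(U,V_\tau)$ passes the test. It also shows that $(U,V_\tau)$ must pass whenever $\theta$ treats $\tau$ as it treats some indifferent outsider. In particular, Proposition \ref{p:nec} below applies to \emph{every} type, with $V$ its utility toward an indifferent outsider.
\end{remark}

\subsection{The Necessity of Parochialism}

Let $v=\min_{y\in\Delta(A)}\max_a\pi(a,y)$. By the minimax theorem, some mixed action $\xi$ guarantees $v$, so $v\le\pi(\xi,\xi)\le m/2$. We call the game \textbf{essential} if $v<m/2$. If $v=m/2$, then $\xi\otimes\xi$ is efficient and $\E$ contains a diagonal pair. Hence every game without an efficient diagonal pair is essential. So is the prisoners' dilemma.

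\begin{definition}
The utility $V$ is \textbf{safe} if every $V$-obedient agreement $\alpha$ has $\pi(\alpha)\ge m/2$. Type $\theta$ is \textbf{weakly parochial} if there are a constant $c$ and a symmetric, efficient, $U$-obedient agreement $\alpha$ such that $V\le c<U(\alpha)$, and $V(a,\cdot)\equiv c$ for every action $a$ that $\alpha$ recommends.
\end{definition}

\begin{proposition}\label{p:nec}
If $\theta$ is dominant, then $V$ is safe or $\theta$ is weakly parochial. In an essential game no utility is safe, so every dominant $\theta$ is weakly parochial.
\end{proposition}

To see why, take a label in which $\theta$ is very rare. A proposal addressed to this label may be taken up almost entirely by outsiders. It is credible only if it uses actions that are weakly dominant under $V$, and it is valued at the worst behavior of the outsiders. If their behavior affects her utility, the agent prefers almost any equilibrium with a known outsider to such a proposal. She then stays where she is, which is harmless only if $V$ is safe.

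\begin{proposition}\label{p:nonplastic}
A non-plastic type is dominant if and only if its utility is safe. Such a type exists if and only if $v=m/2$, and in that case the selfish type $U=V=\pi$ is one.
\end{proposition}

Proposition 5 of \citet{WW26} shows that one non-plastic type is dominated in a subclass of the essential games. Proposition \ref{p:nonplastic} draws the weaker conclusion that dominance fails, but for all non-plastic types and on the exact class of games where this is true.

\begin{example}
Consider the prisoners' dilemma with $\pi(x,x)=4$, $\pi(x,y)=1$, $\pi(y,x)=5$ and $\pi(y,y)=3$, which their Proposition 5 does not cover. The morally constrained selfish type has $U=V=4\cdot\one_{\{(x,x)\}}$, so $w(q)=4q$ for $q\in(0,1]$. Let $\alpha$ put probability $1/2$ on each of $(x,x)$ and $(x,y)$. The match $(1/2,0,\alpha)$ is tenable, and $\pi(\alpha)=5/2<4$. The type is therefore not dominant.

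Next let $V$ be joint material payoff and $U=V+k$, with $k>0$. This type is dominant under complete information by Proposition \ref{p:ci}. It is not weakly parochial, since $V(x,x)\ne V(x,y)$. No bonus $k$ for meeting one's own kind makes it dominant under incomplete information.
\end{example}

The test simplifies in two leading cases. The first is full indifference toward outsiders.

\begin{proposition}\label{p:const}
Let $V\equiv c$. If $\theta$ is internally efficient and $c<w^*$, then $\theta$ is dominant. The converse holds unless $\pi$ is constant.
\end{proposition}

This contains Proposition 6 of \citet{WW26}, and it does not require the interests of two insiders to be aligned. In the Battle of the Sexes, efficient play uses both actions, so weak parochialism forces $V$ to be constant. Proposition \ref{p:const} then describes all dominant two-class types.

The second case is an essential game with generic payoffs. There the reservation utility is linear in $q$, and part (iii) of Definition \ref{d:ten} can be dropped.

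\begin{proposition}\label{p:generic}
Suppose that the game is essential and that $\E=\{(a^*,a^\dagger),(a^\dagger,a^*)\}$, possibly with $a^*=a^\dagger$. Let $\alpha^*$ be the symmetric efficient agreement. Then $\theta$ is dominant if and only if, after subtracting a suitable constant from both $U$ and $V$:
\begin{itemize}
\item[(i)] $V\le0$, $V(a^*,\cdot)=V(a^\dagger,\cdot)=0$, $\alpha^*$ is $U$-obedient, and $u^*:=U(\alpha^*)>0$;
\item[(ii)] for all $q,q'\in(0,1]$, we have $S(q,q',\alpha)\ge0$ whenever $\alpha$ is $W_{q'}$-obedient, $\rho\alpha$ is $W_q$-obedient, $W_{q'}(\alpha)\ge qu^*$ and $W_q(\rho\alpha)\ge q'u^*$.
\end{itemize}
\end{proposition}

\subsection{Preferences That Prevail in Every Game}

To compare games, we need preferences that are defined in all of them. A \textbf{distributional preference} is a pair of functions $\phi,\psi:(0,\infty)^2\to\mathbb R$. In each game it induces the type
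\[
U(a,a')=\phi\big(\pi(a,a'),\pi(a',a)\big),\qquad V(a,a')=\psi\big(\pi(a,a'),\pi(a',a)\big).
\]
This allows selfishness, altruism, spite and inequity aversion, in any combination across the two classes of partners. For a payoff pair $z=(z_1,z_2)$, write $|z|=z_1+z_2$, $z^\top=(z_2,z_1)$ and $\bar\phi(z)=\phi(z)+\phi(z^\top)$.

\begin{proposition}\label{p:main}
A distributional preference is dominant in every material game if and only if:
\begin{itemize}
\item[(i)] $\psi$ is a constant $c$, and $\phi>c$ everywhere;
\item[(ii)] $\phi(z)>\phi(z')$ whenever $|z|>|z'|$;
\item[(iii)] $\phi(z)\ge\phi(z')$ whenever $\bar\phi(z)>\bar\phi(z')$.
\end{itemize}
If any of these conditions fails, there is a material game in which the preference is dominated by a dominant type. If $\phi$ is continuous, the conditions hold if and only if $\psi\equiv c$ and $\phi(z)=c+g(|z|)$ for a positive, strictly increasing function $g$.
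\end{proposition}

Condition (i) is parochialism, and condition (ii) gives efficiency first priority among insiders. Condition (iii) restricts how ties in joint payoff are broken, and it has content only when $\phi$ is discontinuous. Domination is a statement about every population share. A preference that violates the conditions therefore loses in some stable outcome even to an arbitrarily small group of mutants.

The main difficulty is to show that $\psi$ must be constant. We construct a game in which any variation in $\psi$ stops type-$\theta$ agents in mixed labels from agreeing on an efficient rematch. We then construct a competitor that is dominant itself, yet is willing to play an unequal division across two mixed labels. It does so only when its own members are concentrated on the favorable side. This competitor also shows that dominance does not require assortative matching by label, which is how parochial efficient types achieve it.

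\subsection{The Complexity of the Test}

Condition (ii) of Proposition \ref{p:generic} is one linear program for each pair of shares. One might hope that a few well-chosen pairs suffice. The next result rules out any polynomial-time shortcut, unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{p:hard}
Given rational matrices $\pi$, $U$ and $V$, dominance under complete information can be decided in polynomial time. Under incomplete information the problem is coNP-hard, even for essential games with a single efficient action pair.
\end{proposition}

\section{Polymorphism}

Proposition 9 of \citet{WW26} shows that, with complete information, a mixture of morally constrained selfish and parochial efficient types resists a single small mutant. Proposition \ref{p:test} gives a counterpart under incomplete information, for any number of entrants of any size.

\begin{proposition}
Suppose that every incumbent type is two-class and dominant, and let finitely many types enter with any total share below one. In every stable outcome, each incumbent type earns at least $m/2$, and the new types earn at most $m/2$ on average. If a single type enters, no incumbent type earns less than it does.
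\end{proposition}

The first claim is Proposition \ref{p:test}(iii), and the others follow from \eqref{e:agg}. If the entrant is already an incumbent, all types earn exactly $m/2$.

\section{Concluding Remarks}

Among continuous distributional preferences, parochial efficiency is the only one that prevails in every game when partners are chosen and types are private. In a fixed essential game other preferences can prevail, but all of them are weakly parochial.

The results have three limits. First, the exact characterizations concern two-class types; for other types we have only Remark \ref{r:general}. Second, in a fixed game we characterize dominance but not domination, and the necessity argument lets the competitor be abundant. Resistance to small invasions alone may admit more types. Third, we use the blocking notion of Wang and Wu at full strength, so nontargeted agents may join a deviation and play arbitrarily. Such play is rational for the indifferent competitor behind Propositions \ref{p:test}--\ref{p:generic}. It need not be profitable for the competitor in the last step of the proof of Proposition \ref{p:main}. We leave open how much of that result survives under a more permissive notion of blocking.

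\appendix

\section{Omitted Proofs}

We begin with Proposition \ref{p:test}, because Proposition \ref{p:ci} follows from the same argument.

\subsection{Proofs of the Two Tests}

\begin{lemma}\label{l:block}
In any population, consider two type-$\theta$ agents whose labels have shares $q,q'>0$ and whose current utilities are $x,x'$.
\begin{itemize}
\item[(i)] They block through $\hat\alpha$ if and only if $B_{q'}(\hat\alpha)>x$ and $B_q(\rho\hat\alpha)>x'$.
\item[(ii)] Let $q=q'$. They do not block if $x,x'\ge w(q)$, and they do block if $x,x'<w(q)$.
\item[(iii)] If $\alpha$ is symmetric and $B_q(\alpha)=w(q)>-\infty$, then $(q,q,\alpha)$ is tenable. Its surplus is nonnegative only if $\alpha$ is efficient.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every matrix in $\M_{q'}$ comes from a deviation plan, in which either no outsider joins or all outsiders join with the same response. An arbitrary plan gives $\tilde qU+(1-\tilde q)\tilde V$, where $\tilde q\ge q'$ and $\tilde V$ is a convex combination of matrices $V^d$. This lies in the convex hull of $\M_{q'}$. Obedience and expected utility are linear in the matrix, so it is necessary and sufficient to check $\M_{q'}$. The other agent is treated in the same way.

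(ii) The function $B_q$ is concave. If $x,x'\ge w(q)$ and the agents block through $\hat\alpha$, its symmetrization has $B_q>w(q)$, which is impossible. If $x,x'<w(q)$, they block through an agreement attaining $w(q)$.

(iii) Parts (i) and (ii) of Definition \ref{d:ten} hold because $W_q\in\M_q$. Part (iii) holds by the concavity argument just given. The surplus is $q(\pi(\alpha)+\pi(\rho\alpha)-m)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{p:test}}

(ii)$\Rightarrow$(iii). Fix a stable outcome and a position $(\lambda',\alpha)$ of a label $\lambda$. Let $q$ and $q'$ be the shares of $\lambda$ and $\lambda'$. If $q>0$, obedience and Lemma \ref{l:block} show that $(q,q',\alpha)$ is tenable. If $q=0<q'$, then $(q',q,\rho\alpha)$ is tenable, and the formula for $S$ gives the same value for both triples. If $q=q'=0$, the formula gives zero. Thus $S(q,q',\alpha)\ge0$ in all cases. Averaging the definition of $G_\theta$ with its version in which $\lambda$ and $\lambda'$ are exchanged gives
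\[
\nu[\theta]\Big(G_\theta-\frac m2\Big)=\frac12\sum_{\lambda,\lambda'}p[\lambda]\mu_\lambda[\lambda']\int S\big(q_\lambda[\theta],q_{\lambda'}[\theta],\alpha\big)\,d\gamma_{\lambda,\lambda'}[\alpha]\ge0 .
\]

(iii)$\Rightarrow$(i). This follows from \eqref{e:agg}.

(i)$\Rightarrow$(ii). Suppose that $(q,q',\alpha)$ is tenable with surplus $S<0$. Let $\tau$ be indifferent and let $\zeta\in(0,1/2)$. Match a mass $\zeta$ of agents with share $q$ to a mass $\zeta$ with share $q'$, under the agreement $\alpha$. Let the remaining mass $1-2\zeta$ have share $0$ and play a symmetric efficient agreement among themselves. Groups with equal shares receive the same label. In particular, if $q=q'$, that label plays $\alpha$ and $\rho\alpha$ with equal frequency. This is an outcome for $1-\varepsilon=\zeta(q+q')\in(0,1)$.

Type $\tau$ obeys every agreement and never gains strictly. Type $\theta$ obeys by tenability. Two type-$\theta$ agents from the same side of the match do not block, by Lemma \ref{l:block}(ii). Two from opposite sides do not block, by Definition \ref{d:ten}(iii). The outcome is therefore stable. We have $G_\theta=m/2+S/(q+q')$ for every $\zeta$, whereas $G_\tau\to m/2$ as $\zeta\to0$. Hence $\theta$ is not dominant. \qed

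\subsubsection{Proof of Proposition \ref{p:ci}}

Restrict all shares in the preceding proof to $\{0,1\}$. The outcome constructed there then reveals types. So $\theta$ is dominant under complete information if and only if all tenable matches $(1,0,\alpha)$ and $(1,1,\alpha)$ have nonnegative surplus.

The match $(1,0,\alpha)$ is tenable exactly when $\alpha$ is $V$-obedient and $V(\alpha)\ge w^*$. Its surplus is $\pi(\alpha)-m/2$. If $(1,1,\alpha)$ is tenable, the symmetrization of $\alpha$ is self-optimal and has the same joint material payoff. Conversely, every self-optimal $\alpha$ gives a tenable match $(1,1,\alpha)$, by Lemma \ref{l:block}(iii). These matches thus all have nonnegative surplus exactly when $\theta$ is internally efficient. \qed

\subsection{Proofs on the Necessity of Parochialism}

\subsubsection{Proof of Proposition \ref{p:nec}}

Let $H(a')=\max_aV(a,a')$ and $\underline H=\min_{a'}H(a')$. Let $A^*$ be the set of actions $a$ with $V(a,\cdot)=H$. For each $a\notin A^*$, there are $\hat a$ and $a''$ with $V(\hat a,a'')>V(a,a'')$. If outsiders play $a''$ after every recommendation and $q$ is small, switching from $a$ to $\hat a$ is profitable whatever insiders play. Since $A$ is finite, there is $\bar q>0$ with the following property. For $q\le\bar q$, $B_q(\alpha)$ is finite if and only if $\alpha$ is $U$-obedient and recommends only actions in $A^*$ to the first agent. In that case
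\begin{equation}\label{e:small}
B_q(\alpha)=\min\big\{U(\alpha),\ qU(\alpha)+(1-q)\underline H\big\}.
\end{equation}

Let $\theta$ be dominant. Applying Proposition \ref{p:test} to matches $(q,0,\alpha)$ gives
\begin{equation}\label{e:acc}
\alpha\text{ is $V$-obedient and }V(\alpha)\ge w(q)\text{ for some }q>0\quad\Longrightarrow\quad\pi(\alpha)\ge m/2 .
\end{equation}
If no symmetric $U$-obedient agreement is supported on $A^*\times A^*$, then $w(\bar q)=-\infty$, and $V$ is safe by \eqref{e:acc}. Otherwise let $\alpha^\circ$ maximize $U$ among these agreements. By \eqref{e:small}, it attains $w(q)$ for all $q\le\bar q$, and $\lim_{q\to0}w(q)\le\underline H$. Because $A^*\ne\emptyset$, every $V$-obedient $\alpha$ has $V(\alpha)=\sum_{a,a'}\alpha[a,a']H(a')\ge\underline H$. There are three cases.

\emph{Case 1: $U(\alpha^\circ)\le\underline H$.} Then $w(\bar q)\le\underline H$, and $V$ is safe by \eqref{e:acc}.

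\emph{Case 2: $H$ is not constant.} Take $a\in A^*$ and $a'$ with $H(a')>\underline H$. Given a $V$-obedient $\alpha$, mix it with the point mass on $(a,a')$, giving the latter weight $\zeta>0$. The mixture is $V$-obedient and its utility exceeds $\underline H$. By \eqref{e:acc} with $q$ small, its material payoff is at least $m/2$. Letting $\zeta\to0$ gives $\pi(\alpha)\ge m/2$, so $V$ is safe.

\emph{Case 3: $H\equiv c$ and $U(\alpha^\circ)>c$.} Then $V\le c$, with equality on $A^*\times A$. By Lemma \ref{l:block}(iii) and Proposition \ref{p:test}, $\alpha^\circ$ is efficient. Hence $\theta$ is weakly parochial.

Finally, suppose that some $V$ is safe. For $y\in\Delta(A)$, let $a$ be a best reply to $y$ under $V$. Recommending $a$ against $y$ is $V$-obedient, so $\pi(a,y)\ge m/2$. Thus $v\ge m/2$, and the game is not essential. \qed

\subsubsection{Proof of Proposition \ref{p:nonplastic}}

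If $U=V$, the inequalities $V\le c<U(\alpha)$ cannot hold, so dominance implies safety by Proposition \ref{p:nec}. If $U=V$ is safe, then $W_q=V$ for all $q$, and both terms in the surplus of a tenable match are nonnegative. A safe utility requires $v=m/2$, again by Proposition \ref{p:nec}. If $v=m/2$, a selfish best reply to any belief earns at least $m/2$, so $\pi$ is safe. \qed

\subsubsection{Proof of Proposition \ref{p:const}}

Normalize $c=0$. Suppose that $\theta$ is internally efficient and $w^*>0$. Then $\M_q=\{U,qU\}$ and $w(q)=qw^*>0$. A tenable match $(q,q',\alpha)$ must have $q'>0$. Both $\alpha$ and $\rho\alpha$ are then $U$-obedient, with $q'U(\alpha)\ge qw^*$ and $qU(\rho\alpha)\ge q'w^*$. The symmetrization $\bar\alpha$ is $U$-obedient too, so
\[
w^*\ge U(\bar\alpha)\ge\frac12\Big(\frac q{q'}+\frac{q'}q\Big)w^*\ge w^*.
\]
Hence $q=q'$ and $\bar\alpha$ is self-optimal. It follows that $\alpha$ is efficient and the surplus is zero.

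Conversely, let $\theta$ be dominant. It is internally efficient by Lemma \ref{l:block}(iii) with $q=1$. A constant $V$ is safe only if $\pi\ge m/2$ everywhere, which means that $\pi\equiv m/2$. Otherwise $\theta$ is weakly parochial, and this gives $c<w^*$. \qed

\subsubsection{Proof of Proposition \ref{p:generic}}

Under (i), $B_q(\alpha^*)=qu^*$, so $w(q)\ge qu^*>0$. Every tenable match then has $q'>0$ and satisfies the hypotheses in (ii). Thus (i) and (ii) imply dominance.

Conversely, let $\theta$ be dominant. Proposition \ref{p:nec} gives (i). By Lemma \ref{l:block}(iii), any agreement attaining $w(q)$ is efficient and so equals $\alpha^*$. Hence $w(q)=qu^*$ and $w^*=u^*$. A match satisfying the hypotheses in (ii) therefore meets parts (i) and (ii) of Definition \ref{d:ten}. Suppose that some $\hat\alpha$ violates part (iii). Then $\hat\alpha$ and $\rho\hat\alpha$ are $U$-obedient. Since $V\le0$,
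\[
q'U(\hat\alpha)\ge B_{q'}(\hat\alpha)>qu^*\quad\text{and}\quad qU(\rho\hat\alpha)\ge B_q(\rho\hat\alpha)>q'u^*.
\]
The symmetrization of $\hat\alpha$ has utility above $\frac12(q/q'+q'/q)u^*\ge w^*$, which is impossible. The match is therefore tenable, and its surplus is nonnegative. \qed

\subsection{Proof of Proposition \ref{p:main}}

We need three lemmas. The first two adapt the proofs of Lemma 1 and Proposition 3 in \citet{WW26}.

\begin{lemma}\label{l:CE}
Let $F\subseteq A^2$ be nonempty and closed under reversal of roles. Suppose that every value of $U$ on $F$ is at least every value of $U$ off $F$. Then some symmetric $U$-obedient agreement is supported on $F$.
\end{lemma}

\begin{proof}
Normalize $\min_FU=0$. For $\eta>0$, let $U_\eta=(U+\eta)\one_F\ge0$. Let $\xi$ be a symmetric Nash equilibrium of $U_\eta$ restricted to the actions that occur in $F$. All other actions earn zero, so $\xi\otimes\xi$ is $U_\eta$-obedient. Each action in the support of $\xi$ has a reply that forms a pair in $F$ with it. The equilibrium payoff is therefore positive, and $(\xi\otimes\xi)[F]>0$.

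Condition $\xi\otimes\xi$ on $F$. This deletes only pairs at which obeying yields zero and deviating yields at least zero, so it preserves obedience. A limit point as $\eta\to0$ is symmetric, supported on $F$, and $U\one_F$-obedient. Since $U\le U\one_F$ with equality on $F$, it is $U$-obedient.
\end{proof}

\begin{lemma}\label{l:ineff}
A type that is not internally efficient is dominated by the parochial efficient type, which is dominant.
\end{lemma}

\begin{proof}
The parochial efficient type $\tau$ is dominant by Proposition \ref{p:const}. For any $\varepsilon$, let labels reveal types and let each type match with itself. Let $\theta$ play an inefficient self-optimal agreement, and let $\tau$ play a symmetric efficient one. Type $\tau$ has its highest possible utility, and two type-$\theta$ agents do not block by Lemma \ref{l:block}(ii). This outcome is stable, and $G_\theta<m/2=G_\tau$.
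\end{proof}

The third lemma constructs the competitor. In its statement and proof, shares refer to $\tau$.

\begin{lemma}\label{l:pred}
Suppose that the game has distinct actions $e,h,\ell,k$ such that $(e,e),(h,\ell)\in\E$ and $\eta:=\pi(h,\ell)-m/2>0$. Let $0<r_1<r_0<1$. There is a dominant two-class type $\tau$ with the following properties.
\begin{itemize}
\item[(i)] Type $\tau$ obeys, and gets utility at least $1$, in each of three positions: playing $e$ against $e$ with a label of share $1$; playing $h$ against $\ell$ with a label of share $r_1$; and playing $\ell$ against $h$ with a label of share $r_0$.
\item[(ii)] If every type-$\tau$ agent has current utility at least $1$, no blocking pair contains one.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s(r)=(1-r)/r$ and $s_i=s(r_i)$, so that $0<s_0<s_1$. Let
\[
K=\frac1{r_1},\qquad L=K+s_1+\frac{m(2K+s_0)}{\eta(r_0-r_1)}.
\]
Define the utilities $(U',V')$ of $\tau$ by
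\begin{gather*}
U'(e,e)=1,\quad U'(h,\ell)=U'(e,h)=K,\quad U'(\ell,h)=K+s_0,\quad U'(k,\ell)=K+s_1,\\
V'(\ell,h)=V'(k,\ell)=-1,
\end{gather*}
with $U'=-L$ and $V'=0$ at all other pairs. Against a label of share $r>0$, type $\tau$ faces $r(U'+sV')$ with $s=s(r)$.

Against $\ell$ at $s=s_1$, actions $h$ and $k$ both give $K$ under $U'+sV'$, and all others give $-L$. Against $h$ at $s=s_0$, actions $\ell$ and $e$ both give $K$, and all others give $-L$. Against $e$, action $e$ is the best reply. The utilities in the three positions are $1$, $r_1K=1$ and $r_0K>1$. This proves (i).

Let $\alpha$ be $(U'+sV')$-obedient. The constraints for switching from $h$ to $k$ and from $\ell$ to $e$ read
\[
\alpha[h,\ell](s-s_1)\ge0,\qquad \alpha[\ell,h](s_0-s)-\alpha[\ell,e](L+1)\ge0 .
\]
Therefore
\begin{equation}\label{e:thr}
\alpha[h,\ell]>0\ \Longrightarrow\ s\ge s_1,\qquad\alpha[\ell,h]>0\ \Longrightarrow\ s\le s_0 .
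\end{equation}
The joint utility $J(a,a')=U'(a,a')+U'(a',a)$ equals $2$ at $(e,e)$ and $2K+s_0$ at $(h,\ell)$ and $(\ell,h)$. At all other pairs it is at most $K+s_1-L<0$.

For (ii), consider the plans in which only the targeted types participate. With a partner of another type, $\tau$ gets at most $0$. With a type-$\tau$ partner, both $\hat\alpha$ and $\rho\hat\alpha$ must be $U'$-obedient. By \eqref{e:thr} with $s=0$, $\hat\alpha$ gives no weight to $(h,\ell)$ or $(\ell,h)$. So $J(\hat\alpha)\le2$, and the two agents cannot both get more than $1$.

It remains to prove dominance. We have $V'\le0=V'(e,\cdot)$, and the point mass on $(e,e)$ is $U'$-obedient. So the reservation utility of $\tau$ at share $r$ is at least $r$. Let $(r,r',\alpha)$ be tenable for $\tau$. Then $r'>0$, $r'U'(\alpha)\ge r$ and $rU'(\rho\alpha)\ge r'$, which gives $J(\alpha)\ge2$. Let $P=\alpha[h,\ell]+\alpha[\ell,h]$ and $Q=1-P-\alpha[e,e]$. The bounds on $J$ imply $(L-K-s_1)Q\le(2K+s_0)P$, that is,
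\[
mQ\le\eta(r_0-r_1)P .
\]
If $\alpha[h,\ell]>0$, applying \eqref{e:thr} to both agents gives $r'\le r_1$ and $r\ge r_0$. This pair then contributes $(r-r')\eta\ge(r_0-r_1)\eta$ to the surplus per unit of probability. By symmetry, the same bound holds for $(\ell,h)$. The pair $(e,e)$ contributes zero, and any other pair contributes at least $-m$. The surplus is thus at least $\eta(r_0-r_1)P-mQ\ge0$. By Proposition \ref{p:test}, $\tau$ is dominant.
\end{proof}

\subsubsection{Sufficiency and the Continuous Case}

Assume (i)--(iii) of Proposition \ref{p:main} and fix a game. Let $F$ be the set of pairs maximizing $U(a,a')+U(a',a)$. By (ii), $F\subseteq\E$. By (iii), $F$ satisfies the hypothesis of Lemma \ref{l:CE}. Some symmetric $U$-obedient agreement is therefore supported on $F$, and so every self-optimal agreement is supported on $F$. Thus $\theta$ is internally efficient. By (i), $V\equiv c<w^*$, and Proposition \ref{p:const} gives dominance.

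Suppose that $\phi$ is continuous and satisfies (ii). If $|z|=|z'|$, then $\phi((1+\eta)z)>\phi(z')$ for all $\eta>0$. Hence $\phi(z)\ge\phi(z')$, and equality follows by symmetry. So $\phi$ is a strictly increasing function of $|z|$, and with (i) it has the stated form. Conversely, that form satisfies (i)--(iii).

\subsubsection{Necessity}

Suppose that there is no game in which the preference is dominated by a dominant type. By Lemma \ref{l:ineff}, it is internally efficient in every game. We derive (ii), (iii) and (i), in this order. When we assign the payoff pair $z$ to $(a,a')$, we also assign $z^\top$ to $(a',a)$.

\medskip\noindent\emph{Step 1: condition (ii).}
Let $|z|>|z'|$. Take three actions $a,a',b$. Assign $z$ to $(a,b)$, $z'$ to $(a',b)$, and $(|z|/4,|z|/4)$ to all remaining pairs. The only symmetric efficient agreement recommends $a$ only against $b$. It must be $U$-obedient, so $\phi(z)\ge\phi(z')$.

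Now choose $x,x'$ with $|z|>2x>2x'>|z'|$. We have just shown that $\phi(z)\ge\phi(x,x)\ge\phi(x',x')\ge\phi(z')$. Take a two-action game that assigns $(x,x)$ to one diagonal pair and $(x',x')$ to all others. If $\phi(x,x)=\phi(x',x')$, then $U$ is constant in this game, and an inefficient agreement is self-optimal. Hence the middle inequality is strict.

\medskip\noindent\emph{Step 2: condition (iii).}
Suppose that $\bar\phi(z)>\bar\phi(z')$ and $\phi(z')>\phi(z)$. Then $\phi(z^\top)>\phi(z'^\top)$. By (ii), $|z|=|z'|$; call this number $m$. Let $o=(m/8,m/8)$ and $o'=(m/4,m/4)$. For $n\ge2$, consider the game with the following payoff pairs, where $1\le i,j\le n$:
\[
\begin{array}{c|ccc}
 & b_0 & b_j & b_*\\\hline
a_0 & o' & z & z\\
a_i & o & z'\text{ if }i=j,\ \ z\text{ otherwise} & z\\
a_* & o & o & z'\\
a_\circ & o' & o & o
\end{array}
\]
Any two $a$-actions, and any two $b$-actions, yield $o$.

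Let $\alpha$ be symmetric, efficient and $U$-obedient. An agent told to play $b_j$, with $j\ge1$, faces one of $a_0,\dots,a_n$. Switching to $b_*$ gains against $a_j$ and changes nothing otherwise, so $\alpha[a_j,b_j]=0$. An agent told to play $a_i$, with $0\le i\le n$, therefore receives $z$ for sure. Switching to $a_j$, with $j\ge1$ and $j\ne i$, gains against $b_j$ and changes nothing otherwise. Hence she faces $b_*$ for sure, and then switching to $a_*$ is profitable. So none of $a_0,\dots,a_n$ is recommended. It follows that $\alpha$ is supported on $(a_*,b_*)$ and its reverse, and $U(\alpha)=\bar\phi(z')/2$.

We now construct a better agreement. Let $\delta=\phi(o')-\phi(o)>0$. Let $\Delta$ be the difference between the largest and smallest values of $U$, which does not depend on $n$, and let $\kappa=\Delta/\delta$. Define $\beta$ by normalizing the weights
\[
1\text{ on each }(a_0,b_j)\text{ with }j\ge1,\qquad\kappa\text{ on }(a_0,b_0),\qquad\kappa^2\text{ on }(a_\circ,b_0).
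\]
Both $\beta$ and $\rho\beta$ are $U$-obedient, for the following reasons.
\begin{itemize}
\item Action $a_\circ$ is a best reply to $b_0$, and each $b_j$ with $j\ge1$ is a best reply to $a_0$.
\item Switching from $a_0$ to $a_j$ gains at most $\Delta$ against $b_j$ and loses $\kappa\delta=\Delta$ against $b_0$. No other switch from $a_0$ gains against any of $b_0,\dots,b_n$.
\item Any switch from $b_0$ gains at most $\kappa\Delta$ against $a_0$ and loses $\kappa^2\delta=\kappa\Delta$ against $a_\circ$.
\end{itemize}
As $n\to\infty$, the utility of the symmetrization of $\beta$ tends to $\bar\phi(z)/2>\bar\phi(z')/2$. For large $n$, no efficient agreement is self-optimal. This contradicts internal efficiency.

\medskip\noindent\emph{Step 3: if $\psi\equiv c$, then $\phi>c$.}
Suppose that $\phi(z)\le c$, and choose $m\in(0,|z|)$. Take two actions $h,\ell$. Assign $(2m/3,m/3)$ to $(h,\ell)$ and $(m/2,m/2)$ to both diagonal pairs. By (ii), $w^*<c$. The non-plastic type $\tau$ with utility $\one_{\{a=h\}}$ is safe, so it is dominant by Proposition \ref{p:nonplastic}.

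For any $\varepsilon$, let labels reveal types, and let a small positive mass of type-$\theta$ agents play $\ell$ against type-$\tau$ agents who play $h$. The other type-$\theta$ agents play a self-optimal agreement among themselves, and the other type-$\tau$ agents play $(h,h)$. All agents obey. Type $\tau$ has its highest possible utility, and every type-$\theta$ agent has at least $w^*$. The outcome is stable and $G_\theta<m/2<G_\tau$. So $\theta$ is dominated by $\tau$, a contradiction.

\medskip\noindent\emph{Step 4: $\psi$ is constant.}
Otherwise, choose $z^0,z^1$ such that
\[
\delta:=|\psi(z^1)-\psi(z^0)|>0,\qquad\Delta:=\phi(z^1)-\phi(z^0)\ge0 ,
\]
and fix $m>\max\{|z^0|,|z^1|\}$. For $n\ge2$, consider a game with \emph{ordinary} actions $e_i,h_i,\ell_i$ and \emph{probes} $k_i$, where $1\le i\le n$. For all $i,j$, assign
\begin{itemize}
\item $(m/2,m/2)$ to $(e_i,e_j)$, and $(2m/3,m/3)$ to $(h_i,\ell_j)$;
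\item $z^0$ to an ordinary action with index $i$ against $k_j$ if $i=j$, and $z^1$ if $i\ne j$;
\item $(m/4,m/4)$ to all remaining pairs.
\end{itemize}
The efficient pairs are those in the first item and their reverses. The set of payoff pairs that occur does not depend on $n$.

Let $\bar u$ be the largest value of $U$ on inefficient pairs. By (ii), $U>\bar u$ on $\E$. We can therefore choose $0<t_0<t_1<1$, independently of $n$ and so close to $1$ that, for $t\in\{t_0,t_1\}$,
\begin{equation}\label{e:gap}
\min_{\E}W_t>\max\Big\{\bar u,\ \max_{A^2\setminus\E}W_t\Big\}.
\end{equation}
Then choose $n$ so large that $t_1\Delta/(n-1)<(1-t_1)\delta$.

We claim that if $q\le t_1$ and $B_q(\alpha)>-\infty$, then $\alpha$ recommends only probes to the first agent. Suppose that it recommends an ordinary action with index $i$. Conditional on this recommendation, some probe $k_j$ with $j\ne i$ has probability at most $1/(n-1)$. Let the agent switch to the action with the same letter and index $j$. Her payoff pair changes from $z^0$ to $z^1$ against $k_i$, changes from $z^1$ to $z^0$ against $k_j$, and is otherwise unaffected. Her conditional expected loss under $U$ is at most $\Delta/(n-1)$. For one of the two constant responses $d\equiv k_i$ and $d\equiv k_j$, she gains $\delta$ under $V^d$. Since $(1-q)\delta>q\Delta/(n-1)$, the agreement is not obedient for $qU+(1-q)V^d$. This proves the claim.

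Let $\tau$ be the dominant type given by Lemma \ref{l:pred} for the actions $e_1,h_1,\ell_1,k_1$ and $r_i=1-t_i$. Fix any $\varepsilon$, and choose $\zeta>0$ with $\zeta(t_0+t_1)<1-\varepsilon$ and $\zeta(r_0+r_1)<\varepsilon$. Form four labels, whose shares of $\theta$ are $1$, $t_1$, $t_0$ and $0$. The two mixed labels have mass $\zeta$ each and are matched with one another. The label of share $t_1$ plays $\ell_1$, and the label of share $t_0$ plays $h_1$. The remaining type-$\theta$ agents play a self-optimal agreement among themselves. The remaining type-$\tau$ agents play $(e_1,e_1)$.

By Lemma \ref{l:pred}, type $\tau$ obeys and belongs to no blocking pair. Type $\theta$ obeys in the mixed labels: a deviation either leaves the payoff pair unchanged or makes it inefficient, and the latter is unprofitable by \eqref{e:gap}. Two type-$\theta$ agents with the label of share $1$ do not block, by Lemma \ref{l:block}(ii). Consider finally a pair of type-$\theta$ agents, one of whom has a mixed label. By the claim, a blocking agreement recommends only probes to her partner, so it is supported on inefficient pairs. When no outsiders join, it gives her at most $\bar u$. By \eqref{e:gap}, this is less than her current utility.

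The outcome is therefore stable, and
\[
G_\tau=\frac m2+\frac{\zeta(r_0-r_1)}{\varepsilon}\cdot\frac m6>\frac m2 .
\]
By \eqref{e:agg}, $G_\theta<m/2$. Since $\varepsilon$ was arbitrary and $\tau$ is dominant, $\theta$ is dominated by $\tau$. This contradiction and Step 3 establish (i). \qed

\subsection{Proof of Proposition \ref{p:hard}}

Under complete information, Proposition \ref{p:ci} requires three linear programs. The first computes $w^*$, the second minimizes joint material payoff over self-optimal agreements, and the third checks the condition on $V$.

For incomplete information we reduce from 3SAT. Take a formula in $n\ge2$ variables and put $\eta=1/8$. For a parameter $s\ge0$, consider the following system in $y=(y_0,\dots,y_n)\ge0$:
\begin{gather*}
y_j\le y_0\quad(1\le j\le n),\qquad \eta y_{j+1}\le y_j\le y_0-\eta y_{j+1}\quad(1\le j<n),\\
y_1=sy_0,\qquad(1-s)y_1\le\sum_{j=2}^n\eta^{2j-3}(1-\eta)y_j .
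\end{gather*}
For each clause, add the inequality that the values of its three literals sum to at least $y_0/2$. Here variable $j$ has value $y_j$, and its negation has value $y_0-y_j$.

\begin{lemma}\label{l:sat}
The system has a nonzero solution for some $s\ge0$ if and only if the formula is satisfiable. In any nonzero solution, $s\le1$.
\end{lemma}

\begin{proof}
A nonzero solution has $y_0>0$, so normalize $y_0=1$. Then $s=y_1\le1$. Let $f(t)=t(1-t)$. The bounds on $y_j$ give
\[
f(y_j)\ge f(\eta y_{j+1})=\eta(1-\eta)y_{j+1}+\eta^2f(y_{j+1}),
\]
with equality exactly when $y_j\in\{\eta y_{j+1},1-\eta y_{j+1}\}$. Iterating,
\[
f(y_1)\ge\sum_{j=2}^n\eta^{2j-3}(1-\eta)y_j+\eta^{2n-2}f(y_n).
\]
The inequality for $(1-s)y_1=f(y_1)$ in the system thus holds exactly when $y_n\in\{0,1\}$ and each $y_j$ with $j<n$ equals $\eta y_{j+1}$ or $1-\eta y_{j+1}$. Such a vector is within $1/8$ of a truth assignment in each coordinate, and every assignment arises in this way. The literals of a clause sum to at least $7/8$ if the assignment satisfies it, and to at most $3/8$ otherwise.
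\end{proof}

Write the system as $\sum_{j=0}^n(P_{ij}+sQ_{ij})y_j\ge0$ for $1\le i\le N$, with rows scaled so that all $P_{ij}$ and $Q_{ij}$ lie in $[-1,1]$. Put $P_{0j}=Q_{0j}=0$. Take the actions $e$, $a_0,\dots,a_N$ and $b_0,\dots,b_n$. Let $\pi(e,e)=2$, and let $\pi=1$ elsewhere. This game is essential, and $\E=\{(e,e)\}$. Define
\begin{gather*}
U(e,e)=1,\qquad U(a_i,b_j)=2-P_{ij},\qquad V(a_i,b_j)=-1-Q_{ij},\\
U(b_j,a_0)=1,\qquad U(b_j,a_i)=-3\quad(i\ge1),
\end{gather*}
with all other entries equal to zero. The construction takes polynomial time. Condition (i) of Proposition \ref{p:generic} holds with $u^*=1$, and no other normalization satisfies it. We have $W_q=q(U+sV)$ with $s=(1-q)/q$. Under $U+sV$, the constraint for switching from $a_0$ to $a_i$ is exactly row $i$ of the system, with $y_j=\alpha[a_0,b_j]$.

Suppose that the formula is satisfiable, and take a nonzero solution $(y,s)$. Let $q=q'=1/(1+s)$, and let $\alpha[a_0,b_j]$ be proportional to $y_j$, with no weight elsewhere. Under $U+sV$, the first agent gets $2-s\ge1$. She cannot gain by switching to any $a_i$, and her other actions give $0$. The second agent gets $1$, which is the best available against $a_0$. The hypotheses in Proposition \ref{p:generic}(ii) therefore hold, and the surplus is $-2q<0$. So $\theta$ is not dominant.

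Suppose that the formula is unsatisfiable, and let $(q,q',\alpha)$ satisfy those hypotheses. By Lemma \ref{l:sat}, $\alpha[a_0,b_j]=\alpha[b_j,a_0]=0$ for all $j$. At every remaining pair other than $(e,e)$, we have $U(a,a')+U(a',a)\le0$. On the other hand, $V\le0$ gives
\[
U(\alpha)+U(\rho\alpha)\ge q/q'+q'/q\ge2 .
\]
Hence $\alpha[e,e]=1$ and the surplus is zero. So $\theta$ is dominant exactly when the formula is unsatisfiable. \qed

\end{document}
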